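# Exponentiable maps of relational structures and of lax algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the exponentiable morphisms in the category of models of an arbitrary relational Horn theory. This yields exact syntactic criteria for cartesian closure and local cartesian closure. For finite theories both properties are decidable, and EXPTIME-complete. By contrast, it is undecidable whether Parker's sufficient condition, convexity, is necessary. We then characterize the exponentiable $(T,V)$-functors for every strict topological theory whose quantale is a frame, including the exponentiable maps of approach spaces. For topological spaces our condition is strictly stronger than ultrafilter interpolation, which we show does not imply exponentiability.

## 1. Introduction

A morphism $f:X\to Z$ in a finitely complete category is *exponentiable* if pullback along $f$ has a right adjoint. An object $X$ is exponentiable if $X\to1$ is. The category is *cartesian closed* if all objects are exponentiable, and *locally cartesian closed* if all morphisms are.

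### Previous results

Exponentiable morphisms are known for particular relational Horn theories: posets (Niefield [N2]), and categories enriched in a quantale or quantaloid (Clementino, Hofmann and Stubbe [CH, CHS]). Stubbe and Yu [SY] determined when the latter form a cartesian closed category. There are also abstract criteria, such as Day's reflection theorem [Da] and the colimit-preservation criterion of Thompson and Carlson for limit sketches [TC].

For general relational Horn theories, Parker [Pa] gave two sufficient conditions, both called *convexity*. They apply to reflexive theories with restricted equality axioms, over signatures that are discrete or complete Heyting algebras. He asked for which theories convexity is necessary, and for one approach covering all preordered signatures [Pa, Remark 7.18].

Topological spaces, approach spaces and other $(T,V)$-categories are models of Horn theories with a proper class of infinitary relations. Sufficient conditions for exponentiability in this setting are due to Hofmann [H1] and to Clementino, Hofmann and Ribeiro [CHR]. Hofmann and Seal [HS] proved necessity for *objects* in approach spaces. Niefield [N1] characterized exponentiable continuous maps using open sets. Clementino, Hofmann and Tholen [CHT1] stated a characterization by ultrafilter interpolation, extending Pisani's theorem for spaces [Pi]. To our knowledge, no characterization was known for maps of approach spaces or for general $(T,V)$-functors.

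### New results

1. **A necessary and sufficient condition for every relational Horn theory** (Theorem 1). There is no hypothesis on reflexivity, equality, arities or the signature. This settles Parker's second question.
2. **Criteria for cartesian closure and local cartesian closure** (Theorem 2). For finite theories both problems are EXPTIME-complete (Theorem 3).
3. **The limits of convexity.** For one finite theory, no lifting condition characterizes exponentiability (Theorem 4). The class of finite theories for which convexity is necessary is undecidable (Theorem 5), so Parker's first question has no effective answer.
4. **A characterization of exponentiable $(T,V)$-functors** by one interpolation inequality (Theorem 6). It covers maps of approach spaces and gives a converse to the theorem of [CHR].
5. **A non-exponentiable continuous map with the ultrafilter interpolation property** (Theorem 11). Corollary 10 gives the corrected condition.

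We use one general fact. A *partial product* of $Y$ over $f$ consists of $\pi:P\to Z$ and $\mathrm{ev}:P\times_ZX\to Y$ such that, for every $Q\to Z$, the assignment $h\mapsto \mathrm{ev}\circ(h\times_Z1)$ is a bijection
$$\mathrm{Hom}_Z(Q,P)\cong\mathrm{Hom}(Q\times_ZX,Y).$$
The morphism $f$ is exponentiable if and only if every $Y$ has a partial product over $f$ [DT, Lemma 2.1]. We write $X_z=f^{-1}(z)$.

## 2. The criterion for Horn theories

A *signature* is a set of relation symbols $R$, each with a nonempty set $\operatorname{ar}R$ as its arity. Equality counts as a further binary symbol, with its usual interpretation. An *atom over* a set $W$ is an expression $R(w)$ with $w:\operatorname{ar}R\to W$.

A *Horn theory* $\mathcal H$ is a set of axioms $\Phi\Rightarrow\psi$. Each axiom consists of a set $W$ of variables, a set $\Phi$ of atoms over $W$, and an atom $\psi$ over $W$. The models and the relation-preserving maps form a category $\mathrm{Mod}(\mathcal H)$. Its limits are computed on underlying sets, with relations holding componentwise.

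Write $\Phi\vdash\psi$ if every valuation in a model that satisfies $\Phi$ also satisfies $\psi$. Equivalently, $\psi$ lies in the closure of $\Phi$ under instances of the axioms and the rules of equality. Let $F(W,\Phi)$ be the quotient of $W$ by derivable equality, with exactly the derivable atoms true. It is a model, and morphisms from it to a model are the valuations satisfying $\Phi$.

The *generic atom* of $R$ is $R^\circ=R(\mathrm{id})$, over $\operatorname{ar}R$. Put $F_R=F(\operatorname{ar}R,\{R^\circ\})$. Morphisms $F_R\to M$ correspond to tuples in $R^M$. In particular, $F_=$ has one point and represents the underlying set.

**Definition.** The *faces* of an atom $R(w)$ are the atoms $S(w\circ\sigma)$ such that $R^\circ\vdash S(\sigma)$.

Let $f:X\to Z$ be a morphism of models and $q:W\to Z$ a function. Put $W_q=\{(w,x):q(w)=f(x)\}$. The *lift* of an atom $\varphi$ over $W$ is the following set of atoms over $W_q$:
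$$\varphi^f=\{\,S\langle w,x\rangle : S(w)\text{ is a face of }\varphi,\ x\in S^X,\ f\circ x=q\circ w\,\}.$$
Here $\langle w,x\rangle$ is the tuple of pairs $(w_i,x_i)$. For a set $\Phi$ of atoms, let $\Phi^f$ be the union of the lifts of its members and of all the atoms $w=w$, for $w\in W$.

**Theorem 1.** *A morphism $f:X\to Z$ of $\mathrm{Mod}(\mathcal H)$ is exponentiable if and only if, for every axiom $\Phi\Rightarrow\psi$ and every valuation $q$ in $Z$ satisfying $\Phi$,*
$$\Phi^f\vdash\theta\qquad\text{for all }\theta\in\psi^f.\tag{L}$$

**Proof.** We start with three consequences of the definitions.

(i) The lift of $R(w)$ is the image, under $(i,x)\mapsto(w_i,x)$, of the lift of $R^\circ$ formed with the valuation $q\circ w$.

(ii) Let $z\in R^Z$, viewed also as a morphism $F_R\to Z$. Then $(R^\circ)^f$ consists of exactly the atoms made true by the surjection $(\operatorname{ar}R)_z\to F_R\times_ZX$. Hence valuations in a model $Y$ satisfying $(R^\circ)^f$ correspond to morphisms $F_R\times_ZX\to Y$.

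(iii) Let $q:Q\to Z$ be a morphism of models, and let $\Phi$ be the set of all atoms true in $Q$. Since $\Phi$ is closed under faces, $\Phi^f$ is the set of all atoms true in $Q\times_ZX$.

For a model $Y$, define a structure $P(Y)$ as follows. Its points are the pairs $(z,j)$, where $z\in Z$ and $j:X_z\to Y$ satisfies the lift of $w=w$ for the valuation $w\mapsto z$. A tuple $((z_i,j_i))_i$ belongs to $R$ when $(z_i)_i\in R^Z$ and the valuation $(i,x)\mapsto j_i(x)$ satisfies $(R^\circ)^f$.

For any set $\Phi$ of atoms over $W$, the formula $h(w)=(q(w),g(w,-))$ gives a bijection between

- valuations $h:W\to P(Y)$ satisfying $\Phi$, and
- pairs $(q,g)$, where $q:W\to Z$ satisfies $\Phi$ and $g:W_q\to Y$ satisfies $\Phi^f$.

Indeed, the lifts of the atoms $w=w$ say that $h$ takes values in $P(Y)$. For relational atoms the claim is (i). For an atom $w=w'$ satisfied by $q$, the lift says that $g(w,-)=g(w',-)$, and otherwise repeats the lift of $w=w$.

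Since $Z$ is a model, this bijection shows that (L) holds for all axioms if and only if $P(Y)$ is a model for every model $Y$.

If $P(Y)$ is a model, the bijection and (iii) show that it is a partial product of $Y$ over $f$. Thus (L) is sufficient.

Conversely, let $(P,\pi,\mathrm{ev})$ be a partial product of $Y$ over $f$ in $\mathrm{Mod}(\mathcal H)$. Apply its universal property to $F_=$ and use (ii). This shows that $p\mapsto(\pi p,\mathrm{ev}(p,-))$ is a bijection $P\to P(Y)$. The same argument with $F_R$ shows that this bijection carries $R^P$ onto $R^{P(Y)}$. So $P(Y)\cong P$ is a model, and (L) is necessary. ∎

For preorders, the lifted premises of transitivity over $z_1\le z_2\le z_3$ relate only points in the same or consecutive fibres. So (L) says that every inequality $x_1\le x_3$ over $z_1\le z_3$ passes through $X_{z_2}$, which is Niefield's condition. An order on the signature needs no separate treatment: the axiom $R(w)\Rightarrow S(w)$, in distinct variables, simply makes $S(w)$ a face of $R(w)$.

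## 3. Cartesian closure

Let $\Phi\Rightarrow\psi$ be an axiom over $W$, and let $S(w)$ be a face of $\psi$. Write $\gamma$ for the generic tuple of $F_S$. Consider the entailment
$$\Phi^f\vdash S\langle w,\gamma\rangle$$
in two cases.

- In the *absolute test*, $f$ is $F_S\to1$ and $q$ is the unique valuation.
- In the *relative test*, $q:W\to F(W,\Phi)$ is the canonical valuation, and $f:F_S\to F(W,\Phi)$ sends $\gamma$ to $q\circ w$.

**Theorem 2.** *$\mathrm{Mod}(\mathcal H)$ is cartesian closed if and only if all absolute tests hold. It is locally cartesian closed if and only if all relative tests hold.*

**Proof.** The tests are instances of (L), so they are necessary.

Suppose the relative tests hold. Take any $f:X\to Z$, an axiom $\Phi\Rightarrow\psi$, a valuation $q$ satisfying $\Phi$, and an atom $S\langle w,x\rangle\in\psi^f$. The tuple $x$ gives a morphism $\alpha:F_S\to X$, and $q$ gives a morphism $F(W,\Phi)\to Z$. Since $f\circ x=q\circ w$, these form a commutative square with $f$ and the test morphism.

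The substitution $1_W\times\alpha$ therefore sends the premises of the test into $\Phi^f$, and its conclusion to $S\langle w,x\rangle$. Entailment is stable under substitution, so (L) holds.

The absolute case is the same, with both codomains equal to $1$. ∎

A theory is *finite* if its signature, arities, set of axioms and individual axioms are finite. Arities are written in unary.

**Theorem 3.** *For finite Horn theories, cartesian closure and local cartesian closure of $\mathrm{Mod}(\mathcal H)$ are both decidable, and both EXPTIME-complete.*

**Proof.** Let $N$ be the size of $\mathcal H$. Over a set of at most $N^2$ variables, there are $2^{\mathrm{poly}(N)}$ atoms and instances of axioms. Entailment over such a set is therefore decidable in exponential time by saturation. This computes all faces and all the models in Theorem 2, and decides each of the exponentially many tests.

For hardness we use the EXPTIME-completeness of Datalog [DEGV]: given a finite equality-free theory $\mathcal H_0$ and a finite equality-free implication $\Phi\Rightarrow\psi$ over $W$, decide whether $\Phi\vdash_{\mathcal H_0}\psi$. We may assume $|W|\ge2$.

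Give every symbol an additional $W$-tuple of *parameter* places, written $R(x;p)$. Add symbols $A,B,C$ having only parameter places. For an atom $\varphi=R(w)$ over $W$, put $\varphi[p]=R(p\circ w;p)$. With $p$ and $x$ tuples of fresh distinct variables, let $\mathcal H$ have the following axioms:

- (a) the axioms of $\mathcal H_0$, with $p$ appended to every atom;
- (b) $\Rightarrow\varphi[p]$ for each $\varphi\in\Phi$;
- (c) $\psi[p]\Rightarrow R(x;p)$ for each relation symbol $R$, including $A,B,C$;
- (d) $A(p),B(p)\Rightarrow C(p)$.

If $\Phi\vdash_{\mathcal H_0}\psi$, every relation in every model is full. Then $\mathrm{Mod}(\mathcal H)\cong\mathbf{Set}$ is locally cartesian closed.

Suppose not, and write $\iota=\mathrm{id}_W$. All atoms in any one axiom have the same parameter. So, starting from one of $A(\iota),B(\iota),C(\iota)$, the derivable atoms with parameter $\iota$ are that atom and the $\varphi[\iota]$ with $\Phi\vdash_{\mathcal H_0}\varphi$. In particular, $C(\iota)$ is not a face of $A(\iota)$ or $B(\iota)$. It is not a face of $w=w$ either, as $|W|\ge2$. Also, $F_C$ has underlying set $W$ and satisfies neither $A(\iota)$ nor $\psi[\iota]$.

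The absolute test for (d) and the face $C(p)$ asks us to derive $C(\Delta)$, where $\Delta:W\to W\times F_C$ is the diagonal. This atom is not among the lifted premises. A derivation must therefore end with (c) or (d), and so must derive $\psi[\Delta]$ or $A(\Delta)$. But the projection to $F_C$ satisfies the lifted premises and neither of these atoms. The test fails, so $\mathrm{Mod}(\mathcal H)$ is not cartesian closed. ∎

## 4. The limits of convexity

Call an atom *diagonal* if it involves only one variable. The theories in this section contain all the reflexivity axioms $\Rightarrow R(v,\dots,v)$ and have no equality axioms.

Following [Pa, Definition 6.1], $f:X\to Z$ is *convex for* an axiom $\Phi\Rightarrow R(w)$ if the following holds. Whenever $q$ satisfies $\Phi$ in $Z$ and $x\in R^X$ has $f\circ x=q\circ w$, some valuation $\kappa$ satisfying $\Phi$ in $X$ has $f\circ\kappa=q$ and $\kappa\circ w=x$. The map is *convex* if it is convex for all the non-reflexivity axioms. Convex maps are exponentiable [Pa, Theorem 6.5].

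**Theorem 4.** *For a fixed finite theory, exponentiability of maps between finite models is decidable in polynomial time. There is a finite reflexive theory for which this problem is P-complete, already for objects, and whose exponentiable objects are not closed under products. For this theory, no right lifting property characterizes exponentiability. In particular, convexity is not necessary under any axiomatization.*

**Proof.** For a fixed theory, (L) involves polynomially many valuations, and each saturation takes polynomial time.

Take reflexive binary symbols $A,B,U$, a reflexive ternary symbol $E$, and the axioms
$$A(x,p),\,B(x,p)\Rightarrow U(x,p),\qquad U(x,p),\,U(y,p),\,E(x,y,z)\Rightarrow U(z,p).$$
A generic atom together with all diagonal atoms is a model. So the faces of a relational atom are itself and diagonal atoms. Lifts of diagonal atoms are always among the lifted premises.

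Let $X$ be a model, mapped to $1$. The second axiom always satisfies (L). Indeed, if $U(b,c)$ holds in $X$, then $U((z,b),(p,c))$ follows using the points $(x,b)$ and $(y,b)$.

For the first axiom, all lifted $E$-atoms lie within $\{x\}\times X$ or within $\{p\}\times X$. So $U((x,b),(p,c))$ is derivable exactly when $b$ lies in the $E$-closure of
$$D_c=\{d:A(d,c)\text{ and }B(d,c)\}.$$
Here a set is $E$-closed if it contains $d''$ whenever it contains $d,d'$ and $E(d,d',d'')$ holds. Thus $X$ is exponentiable if and only if $U(b,c)$ always implies that $b$ lies in the $E$-closure of $D_c$.

Given a set $N$, a ternary relation $E$ and a nonempty $D\subseteq N$, form a model by putting $U=N^2$ and $A=B=D\times N$, and then adding all diagonal tuples. Here $D_c=D\cup\{c\}$, so the model is exponentiable exactly when the $E$-closure of $D$ is $N$.

Deciding whether a given $t$ lies in that closure is Cook's P-complete path system problem [Co]. It reduces to our problem by adding all triples $(t,t,n)$.

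Now take $N_n=\{0,\dots,n\}$, with $D=\{0\}$ and the triples $(i,i,i+1)$. These models are exponentiable. In their product, take $c$ to be the zero sequence. The closure of $D_c=\{c\}$ contains only bounded sequences, while $U$ is full. So the product is not exponentiable. Since objects with a given right lifting property are closed under products, as are convex objects, the last assertions follow. ∎

**Theorem 5.** *It is undecidable, given a finite reflexive theory without equality, whether all its exponentiable morphisms are convex.*

**Proof.** Fix a finite semigroup presentation $\langle\Gamma\mid u_j=v_j\rangle$ with undecidable word problem, in which $u_j$ and $v_j$ are distinct words of length at least two. Tseitin's presentation [Ts] has these properties. Given nonempty words $s,t$, we construct a theory for which convexity is necessary exactly when $s=t$ in the semigroup.

Use a 4-ary symbol for each *letter* $a\in\Gamma\sqcup\{\#\}$, 4-ary symbols $R_j$, and binary symbols $S,G$. Read $a(x,y,p,p')$ as an $a$-edge from $x$ to $y$ with parameters $p,p'$.

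For a word $u$, let $u(x,y)$ be the set of atoms describing a path labelled $u$ from $x$ to $y$, with parameters $p,p'$ and fresh intermediate variables. Let $K$ consist of all letter atoms $a(y,y',p,p')$ with $y,y'\in\{p,p'\}$. Besides reflexivity, the axioms are:

1. $u_j(x,y)\Rightarrow R_j(x,y,p,p')$ and $v_j(x,y)\Rightarrow R_j(x,y,p,p')$;
2. $(s\#)(p,p')\Rightarrow S(p,p')$;
3. $(t\#)(p,p')\Rightarrow G(p,p')$, and $\varphi\Rightarrow G(p,p')$ for each $\varphi\in K$;
4. $K\Rightarrow S(p,p')$.

Axiom 4 follows from axiom 2, so it does not affect the category of models.

*Claim: a morphism is exponentiable if and only if it is convex for axioms 1–3.*

Sufficiency is Parker's theorem. For necessity, take one of these axioms $\Phi\Rightarrow R(w)$, and data $q,x$ as in the definition of convexity. By Theorem 1, $R\langle w,x\rangle$ is derivable from $\Phi^f$ using reflexivity and axioms 1–3.

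A generic letter atom together with the diagonal atoms is a model. Hence every atom of $\Phi^f$ projects either to a member of $\Phi$ or to a diagonal atom. The last step of the derivation must therefore use an axiom $\Phi'\Rightarrow R(w)$ from 1–3.

The premises of this step are letter atoms whose parameters lie over the distinct variables $p,p'$. No axiom produces such atoms, so they belong to $\Phi^f$ and project into $\Phi$. Thus the first component of the instance maps $\Phi'$ into $\Phi$ and fixes the variables of the conclusion.

This forces $\Phi'=\Phi$ and the map to be the identity. Indeed, an endpoint-preserving map of labelled paths exists only when the words agree, and is then the identity. Also, the path $t\#$ contains no atom of $K$, no single atom of $K$ contains a walk of length at least two from $p$ to $p'$, and the map fixes each atom of $K$. The second component of the instance is now the required valuation $\kappa$. This proves the claim.

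*Suppose $s=t$.* Let $f:X\to Z$ be exponentiable, let $(z,z')$ satisfy $K$ in $Z$, and let $S(x,x')$ hold over $(z,z')$. Consider walks in $X$ from $x$ to $x'$, with parameters $x,x'$, all of whose vertices lie over $\{z,z'\}$.

Since $K$ holds at $(z,z')$, every path premise is satisfied in $Z$ by any choice of vertices in $\{z,z'\}$. Convexity for axiom 2 therefore gives such a walk labelled $s\#$. The axioms in 1, with convexity for them, let us replace a subwalk labelled $u_j$ by one labelled $v_j$, and conversely. We obtain a walk labelled $t\#$, so $G(x,x')$ holds. Convexity for the axioms in 3 then gives every atom of $K$ at $(x,x')$. Hence $f$ is also convex for axiom 4.

*Suppose $s\ne t$.* Let $M$ be the monoid with the same presentation. Only the empty word represents its identity $1$. On $M\sqcup\{\infty\}$, take all diagonal tuples together with
$$a(m,ma,1,\infty),\qquad \#(s,\infty,1,\infty),\qquad R_j(m,mu_j,1,\infty),\qquad S(1,\infty),$$
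for $m\in M$ and $a\in\Gamma$.

With parameters $1,\infty$, there is no walk labelled $t\#$ from $1$ to $\infty$, and no atom of $K$ holds. The relations $R_j$ and $S$ hold exactly when the corresponding walks exist. Diagonal tuples are witnessed by constant valuations. So this is a model that is convex for axioms 1–3, and hence exponentiable. It is not convex for axiom 4. ∎

## 5. Exponentiable $(T,V)$-functors

Theorem 4 shows that derivations of unbounded length cannot be avoided in general. For $(T,V)$-categories, we now prove that a single interpolation step is necessary and sufficient.

### The setting

Let $(V,\otimes,k)$ be a commutative unital quantale whose lattice is a frame, with residual $\hom$. Let $(T,e,m)$ be a monad on $\mathbf{Set}$ such that $T$ preserves weak pullbacks and the naturality squares of $m$ are weak pullbacks. Let $\xi:TV\to V$ be a function.

For $\mathfrak i\in TI$ and $I$-indexed families $x_i\in X$, $\mathfrak x_i\in TX$, $u_i\in V$, regarded as functions on $I$, write
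$$[x_i]_{\mathfrak i}=Tx(\mathfrak i),\qquad \textstyle\sum_{\mathfrak i}\mathfrak x_i=m_X(T\mathfrak x(\mathfrak i)),\qquad \int_{\mathfrak i}u_i=\xi(Tu(\mathfrak i)).$$
Given $h:J\to I$, say that $\mathfrak j\in TJ$ lies *over* $\mathfrak i$ if $Th(\mathfrak j)=\mathfrak i$. All three expressions are unchanged when we *reindex*, replacing $\mathfrak i$ by such a $\mathfrak j$ and composing the families with $h$.

We assume that $(T,V,\xi)$ is a *strict topological theory* [H2]. This means:

- (ξ1) $\xi$ is a $T$-algebra structure. Equivalently, $\int_{e(i_0)}u_i=u_{i_0}$ and $\int_{\sum_{\mathfrak j}\mathfrak i_j}u_i=\int_{\mathfrak j}\int_{\mathfrak i_j}u_i$.
- (ξ2) $\int_{\mathfrak i}k=k$ and $\int_{\mathfrak i}(u_i\otimes v_i)=(\int_{\mathfrak i}u_i)\otimes(\int_{\mathfrak i}v_i)$.
- (ξ3) For $h:J\to I$, we have $\int_{\mathfrak i}\bigvee_{h(j)=i}u_j=\bigvee_{\mathfrak j\text{ over }\mathfrak i}\int_{\mathfrak j}u_j$.

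Applying (ξ3) to $I+I\to I$ shows that $\int$ is monotone.

A *$(T,V)$-category* is a set $X$ with a function $a:TX\times X\to V$ such that $k\le a(ex,x)$ and, for all families,
$$\Big(\int_{\mathfrak i}a(\mathfrak x_i,x_i)\Big)\otimes a([x_i]_{\mathfrak i},x)\le a\Big(\sum_{\mathfrak i}\mathfrak x_i,\,x\Big).$$
This is the usual transitivity law $a\cdot Ta\le a\cdot m_X$, where $Ta(\mathfrak X,\mathfrak x)$ is the join of $\int_{\mathfrak w}a$ over all $\mathfrak w\in T(TX\times X)$ with projections $\mathfrak X$ and $\mathfrak x$.

A *functor* $f:(X,a)\to(Z,c)$ is a function with $a(\mathfrak x,x)\le c(Tf\,\mathfrak x,fx)$. Limits are formed on underlying sets and carry the meet of the pulled-back structures.

The identity monad gives $V$-categories. The ultrafilter monad $U$, with $\int$ the limit along an ultrafilter, gives topological spaces for $V=2$ and approach spaces for $V=([0,\infty],\ge,+)$. The list monad, with $\xi$ the tensor product of a list, gives $V$-multicategories.

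### The theorem

Fix a functor $f:(X,a)\to(Z,c)$. A *configuration* consists of a set $I$, an element $\mathfrak i\in TI$, families $\mathfrak x_i\in TX$, $z_i\in Z$, $u_i\in V$, and elements $x\in X$, $v\in V$, such that
$$u_i\le c(Tf\,\mathfrak x_i,z_i)\quad(i\in I),\qquad v\le c([z_i]_{\mathfrak i},fx).$$
Put $I\times_ZX=\{(i,y):fy=z_i\}$.

**Theorem 6.** *The functor $f$ is exponentiable if and only if every configuration satisfies*
$$a\Big(\sum_{\mathfrak i}\mathfrak x_i,x\Big)\wedge\Big(\Big(\int_{\mathfrak i}u_i\Big)\otimes v\Big)\ \le\ \bigvee_{\mathfrak w}\Big(\int_{\mathfrak w}\big(u_i\wedge a(\mathfrak x_i,y)\big)\Big)\otimes\big(v\wedge a([y]_{\mathfrak w},x)\big),\tag{E}$$
*where $\mathfrak w$ ranges over the elements of $T(I\times_ZX)$ over $\mathfrak i$.*

### Proof of sufficiency

We use the partial product of lax reflexive algebras, as in [CHT2]. Given a $(T,V)$-category $(Y,b)$, let $P_0$ be the set of pairs $(z,j)$ with $j:X_z\to Y$ any function. It has evident maps $\pi:P_0\to Z$ and $\mathrm{ev}:P_0\times_ZX\to Y$.

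Let $d(\mathfrak p,p)$ be the largest $u\le c(T\pi\,\mathfrak p,\pi p)$ such that
$$u\wedge a(T\pi_X\,\mathfrak q,x)\le b(T\mathrm{ev}\,\mathfrak q,\mathrm{ev}(p,x))\tag{1}$$
for all $\mathfrak q\in T(P_0\times_ZX)$ over $\mathfrak p$ and all $x\in X_{\pi p}$. A largest such $u$ exists because $V$ is a frame.

Let $Q$ be a $(T,V)$-category over $Z$. A function $h:Q\to P_0$ over $Z$ satisfies the functor inequality exactly when its transpose $Q\times_ZX\to Y$ is a functor. One direction is (1). For the other, $Q\times_ZX$ is the pullback of $P_0\times_ZX\to P_0$ along $h$. So, for $\mathfrak s\in TQ$, every $\mathfrak q$ over $Th(\mathfrak s)$ comes from an element of $T(Q\times_ZX)$ over $\mathfrak s$. Functoriality of the transpose at that element gives (1).

Every such $h$ lands in $P=\{p:k\le d(ep,p)\}$. If $d$ is transitive, then $P$, with the restricted structure, is therefore a $(T,V)$-category and a partial product. It remains to prove transitivity.

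Take $\mathfrak i\in TI$, families $\mathfrak p_i\in TP_0$ and $p_i\in P_0$, and a point $p$. Put
$$u_i=d(\mathfrak p_i,p_i),\qquad v=d([p_i]_{\mathfrak i},p),\qquad u=\Big(\int_{\mathfrak i}u_i\Big)\otimes v.$$
Transitivity of $Z$ gives $u\le c(T\pi\sum_{\mathfrak i}\mathfrak p_i,\pi p)$. We must check (1) for $\mathfrak q$ over $\sum_{\mathfrak i}\mathfrak p_i$ and $x\in X_{\pi p}$.

The naturality square of $m$ is a weak pullback, so $\mathfrak q=m(\mathfrak Q)$ for some $\mathfrak Q\in TT(P_0\times_ZX)$ over $[\mathfrak p_i]_{\mathfrak i}$. Since $T$ preserves weak pullbacks, $\mathfrak i$ and $\mathfrak Q$ have a common lift to $T(I\times_{TP_0}T(P_0\times_ZX))$. After reindexing, we may thus assume that $\mathfrak q=\sum_{\mathfrak i}\mathfrak q_i$, with each $\mathfrak q_i$ over $\mathfrak p_i$.

Put $\mathfrak x_i=T\pi_X\,\mathfrak q_i$ and $z_i=\pi p_i$. This gives a configuration, and the left side of (E) is the left side of (1). For each $\mathfrak w$ in (E), the element $[(p_i,y)]_{\mathfrak w}$ lies over $[p_i]_{\mathfrak i}$. By the definition of $d$ and transitivity of $Y$, the corresponding term of (E) is at most
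$$\Big(\int_{\mathfrak w}b\big(T\mathrm{ev}\,\mathfrak q_i,\mathrm{ev}(p_i,y)\big)\Big)\otimes b\big([\mathrm{ev}(p_i,y)]_{\mathfrak w},\mathrm{ev}(p,x)\big)\le b\big(T\mathrm{ev}\,\mathfrak q,\mathrm{ev}(p,x)\big).$$
This proves (1). ∎

### Proof of necessity

As in [CH, HS], we test exponentiability against $V$ itself. The new ingredient is Lemma 7, which produces functors into the partial product without requiring a formula for its structure.

We need two standard $(T,V)$-categories.

The first is $V$, with structure $(\mathfrak v,v)\mapsto\hom(\xi\mathfrak v,v)$. Its axioms follow from (ξ1), (ξ2) and monotonicity. A function $g:(Q,d)\to V$ is a functor exactly when
$$\Big(\int_{\mathfrak q}g\Big)\otimes d(\mathfrak q,q)\le g(q)\qquad\text{for all }\mathfrak q,q.\tag{2}$$

The second is $TI$, whose structure at $(\mathfrak I,\mathfrak i)$ is $\top$ if $m\mathfrak I=\mathfrak i$ and $\bot$ otherwise. To check transitivity, apply (ξ3) to the inclusion of the set of indices at which the integrand is $\top$. Either the integral is $\bot$, or we can reindex to that set and use associativity of $m$.

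**Lemma 7.** *For any functions $l:W\to I$, $r:W\to X$ and $g:W\to V$, the formula*
$$G(\mathfrak i,v,x)=\bigvee_{Tl(\mathfrak w)=\mathfrak i}\Big(\int_{\mathfrak w}g\Big)\otimes\big(v\wedge a(Tr\,\mathfrak w,x)\big)$$
*defines a functor $G:TI\times V\times X\to V$.*

**Proof.** We check (2). Take $\mathfrak j\in TJ$, a family $(\mathfrak i_j,v_j,x_j)$, and a point $(\mathfrak i,v,x)$. The product structure is $\bot$ unless $\sum_{\mathfrak j}\mathfrak i_j=\mathfrak i$. In that case it equals
$$t=\hom\Big(\int_{\mathfrak j}v_j,\,v\Big)\wedge a([x_j]_{\mathfrak j},x).$$
Expand $\int_{\mathfrak j}G(\mathfrak i_j,v_j,x_j)$ using (ξ3), and reindex. It then suffices to consider a family $\mathfrak w_j\in TW$ with $\mathfrak w_j$ over $\mathfrak i_j$, and to prove
$$\Big(\int_{\mathfrak j}\Big(\Big(\int_{\mathfrak w_j}g\Big)\otimes s_j\Big)\Big)\otimes t\le G(\mathfrak i,v,x),\qquad\text{where } s_j=v_j\wedge a(Tr\,\mathfrak w_j,x_j).$$
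The element $\mathfrak w=\sum_{\mathfrak j}\mathfrak w_j$ lies over $\mathfrak i$. By (ξ1) and (ξ2), the left side equals $(\int_{\mathfrak w}g)\otimes(\int_{\mathfrak j}s_j)\otimes t$.

Now $(\int_{\mathfrak j}s_j)\otimes t$ is at most $v$, by the definition of $\hom$. It is also at most $a(Tr\,\mathfrak w,x)$, by transitivity of $X$. So the left side is bounded by the term of $G(\mathfrak i,v,x)$ indexed by $\mathfrak w$. ∎

Suppose now that $f$ is exponentiable. Let $(P,d)$, with $\pi$ and $\mathrm{ev}$, be the partial product of $V$ over $f$. A point $p\in P$ is determined by $\pi p$ and $\mathrm{ev}(p,-)$. This follows from uniqueness in the universal property, applied to a singleton with its least $(T,V)$-category structure.

Fix a configuration. Lemma 7 gives two functors.

- Taking $l=r=\mathrm{id}_X$ and $g=k$ gives $H:TX\times V\times X\to V$, where $H(\mathfrak x,u,y)=u\wedge a(\mathfrak x,y)$.
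- Taking $W=I\times_ZX$ with its projections, and $g(i,y)=u_i\wedge a(\mathfrak x_i,y)$, gives $G:TI\times V\times X\to V$. The right side of (E) is $G(\mathfrak i,v,x)$.

These satisfy
$$G(ei,k,y)=H(\mathfrak x_i,u_i,y)\qquad(i\in I,\ y\in X_{z_i}).\tag{3}$$
For $\ge$, take $\mathfrak w=e(i,y)$. For $\le$, let $\mathfrak w$ lie over $ei$, with running index $(i',y')$. Its term is at most $(\int_{\mathfrak w}u_{i'})\otimes k=u_i$. It is also at most
$$\Big(\int_{\mathfrak w}a(\mathfrak x_{i'},y')\Big)\otimes a([y']_{\mathfrak w},y)\le a\Big(\sum_{\mathfrak w}\mathfrak x_{i'},y\Big)=a(\mathfrak x_i,y).$$

Since $(Q\times Z)\times_ZX\cong Q\times X$, the functors $H$ and $G$ transpose to functors over $Z$,
$$\hat H:TX\times V\times Z\to P,\qquad \hat G:TI\times V\times Z\to P.$$
Define points of $P$ by
$$\delta(y)=\hat H(ey,k,fy),\qquad p_i=\hat H(\mathfrak x_i,u_i,z_i)=\hat G(ei,k,z_i),\qquad p=\hat G(\mathfrak i,v,fx).$$
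The two expressions for $p_i$ agree by (3).

In $TX\times V\times Z$, the structure from $[(ey,k,fy)]_{\mathfrak x_i}$ to $(\mathfrak x_i,u_i,z_i)$ equals
$$\top\wedge\hom(k,u_i)\wedge c(Tf\,\mathfrak x_i,z_i)=u_i.$$
Likewise, in $TI\times V\times Z$, the structure from $[(ei,k,z_i)]_{\mathfrak i}$ to $(\mathfrak i,v,fx)$ equals $v$. Applying $\hat H$ and $\hat G$ gives
$$u_i\le d(T\delta\,\mathfrak x_i,p_i),\qquad v\le d([p_i]_{\mathfrak i},p).$$
Put $\mathfrak x=\sum_{\mathfrak i}\mathfrak x_i$. Transitivity of $P$ yields $(\int_{\mathfrak i}u_i)\otimes v\le d(T\delta\,\mathfrak x,p)$.

Finally, apply (2) to $\mathrm{ev}$, at $[(\delta y,y)]_{\mathfrak x}$ and $(p,x)$. Since $\mathrm{ev}(\delta y,y)=k\wedge a(ey,y)=k$ for all $y$, we get
$$d(T\delta\,\mathfrak x,p)\wedge a(\mathfrak x,x)\le\mathrm{ev}(p,x)=G(\mathfrak i,v,x).$$
The last two inequalities give (E). This completes the proof of Theorem 6. ∎

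## 6. Consequences in topology

**Corollary 8.** *Suppose $\int_{\mathfrak i}u=u$ for constant families, as holds when $T1=1$. Then every exponentiable $(T,V)$-category $(X,a)$ satisfies*
$$a(m\mathfrak X,x)\wedge(u\otimes v)\le\bigvee_{\mathfrak x\in TX}\big(Ta(\mathfrak X,\mathfrak x)\wedge u\big)\otimes\big(a(\mathfrak x,x)\wedge v\big)$$
*for all $\mathfrak X\in TTX$, $x\in X$ and $u,v\in V$.*

**Proof.** In (E), take $Z=1$, $I=TX$, $\mathfrak i=\mathfrak X$, $\mathfrak x_i=i$ and $u_i=u$. The term indexed by $\mathfrak w$ is at most the term above indexed by $\mathfrak x=[y]_{\mathfrak w}$. ∎

This is the inequality shown to be sufficient in [CHR, Theorem 3.1], under an additional compatibility hypothesis between $T$ and meets. Corollary 8 supplies the converse.

**Corollary 9.** *A contraction $f:(X,a)\to(Z,c)$ of approach spaces is exponentiable if and only if the following holds, in the usual order of $[0,\infty]$. For every ultrafilter $\mathfrak i$ on a set $I$, all $\mathfrak x_i\in UX$, $z_i\in Z$ and $x\in X$, and all*
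$$u\ge\lim_{\mathfrak i}c(Uf\,\mathfrak x_i,z_i),\qquad v\ge c([z_i]_{\mathfrak i},fx),$$
*we have*
$$\inf_{\mathfrak w}\Big(\max\{u,\lim_{\mathfrak w}a(\mathfrak x_i,y)\}+\max\{v,a([y]_{\mathfrak w},x)\}\Big)\le\max\Big\{u+v,\ a\Big(\sum_{\mathfrak i}\mathfrak x_i,x\Big)\Big\}.$$
*Here $\mathfrak w$ ranges over the ultrafilters on $I\times_ZX$ over $\mathfrak i$.*

**Proof.** Ultrafilter limits commute with $\max$, so (E) depends on the $u_i$ only through $u=\lim_{\mathfrak i}u_i$. Every $u$ in the statement arises in this way, by taking $u_i=\max\{u,c(Uf\,\mathfrak x_i,z_i)\}$. ∎

**Corollary 10.** *A continuous map $f:X\to Z$ is exponentiable if and only if the following holds. Whenever*
$$\textstyle\sum_{\mathfrak i}\mathfrak x_i\to x,\qquad Uf\,\mathfrak x_i\to z_i\ \text{ for all }i,\qquad [z_i]_{\mathfrak i}\to fx,$$
*there is an ultrafilter $\mathfrak w$ on $\{(i,y):\mathfrak x_i\to y,\ fy=z_i\}$, lying over $\mathfrak i$, with $[y]_{\mathfrak w}\to x$.*

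**Proof.** For $V=2$, (E) is trivial unless $v=1$ and $\{i:u_i=1\}\in\mathfrak i$. Restrict to that set. ∎

For $\mathfrak X\in UUX$ and $\mathfrak y\in UX$, write $\mathfrak X\to\mathfrak y$ if $C^\downarrow\in\mathfrak X$ for every $C\in\mathfrak y$. Here $C^\downarrow$ is the set of ultrafilters converging to some point of $C$. We understand the *ultrafilter interpolation property* of [CHT1] in the following form.

> **(UIP)** If $m\mathfrak X\to x$ in $X$ and $UUf\,\mathfrak X\to\mathfrak z\to fx$ in $Z$, then some $\mathfrak y\in UX$ with $Uf\,\mathfrak y=\mathfrak z$ satisfies $\mathfrak X\to\mathfrak y\to x$.

This retains the two ultrafilters $[\mathfrak x_i]_{\mathfrak i}$ and $[z_i]_{\mathfrak i}$ of Corollary 10, but forgets which $z_i$ belongs to which $\mathfrak x_i$. Nothing is lost when $Z$ is Hausdorff, since $\mathfrak x_i$ then determines $z_i$. In general the difference matters. The following proof is independent of Theorem 6.

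**Theorem 11.** *There is a continuous bijection between countable, second countable $T_0$-spaces that satisfies (UIP) and is not exponentiable.*

**Proof.** Let $S=A\sqcup B\sqcup\{\infty\}$, where $A=\{a_n:n\in\mathbb N\}$ and $B=\{b_n:n\in\mathbb N\}$. Define three topologies on $S$ by the following basic neighbourhoods, where $N\in\mathbb N$.

| Space | At $a_n$ | At $b_n$ | At $\infty$ |
|---|---|---|---|
| $Z$ | $\{a_n\}$ | $\{b_n\}\cup A$ | $\{\infty\}\cup A\cup\{b_j:j\ge N\}$ |
| $X$ | $\{a_n\}$ | $\{b_n\}\cup(A\setminus\{a_n\})$ | $\{\infty\}\cup A\cup\{b_j:j\ge N\}$ |
| $Q$ | $\{a_n\}$ | $\{a_n,b_n\}$ | $\{\infty\}\cup\{a_j,b_j:j\ge N\}$ |

The identity maps $f:X\to Z$ and $Q\to Z$ are continuous.

*The map $f$ satisfies (UIP).* Ultrafilter convergence is the same in $X$ and $Z$, except that $e(a_n)\to b_n$ holds only in $Z$. Hence $C^\downarrow$ is the same in both spaces whenever $C$ contains either no point of $B$ or at least two.

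Suppose $m\mathfrak X\to x$ in $X$ and $\mathfrak X\to\mathfrak z\to x$ in $Z$. We show that $\mathfrak X\to\mathfrak z\to x$ in $X$.

If $\mathfrak z=e(b_n)$, then $x=b_n$. The least $X$-neighbourhood of $b_n$ belongs to $m\mathfrak X$. This says precisely that $\{b_n\}^\downarrow$, computed in $X$, belongs to $\mathfrak X$. So $\mathfrak X\to\mathfrak z\to x$ in $X$.

Otherwise, $\mathfrak z$ has a base of sets containing either no point of $B$ or infinitely many. Hence $\mathfrak X\to\mathfrak z$ in $X$. Also $\mathfrak z\to x$ in $X$, unless $\mathfrak z=e(a_n)$ and $x=b_n$. In that case $\mathfrak X=ee(a_n)$, because $a_n$ is isolated. Then $m\mathfrak X=e(a_n)$ does not converge to $b_n$ in $X$, contrary to assumption.

*The map $f$ is not exponentiable.* The space $Q$ is a quotient of the sum of its subspaces $\{a_n,b_n\}$, for $n\in\mathbb N$, and $B\cup\{\infty\}$. If $f$ were exponentiable, pullback along $f$ would preserve this quotient map, since left adjoints preserve coequalizers.

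The space $Q\times_ZX$ is $S$ with the join of the topologies of $Q$ and $X$. Each subspace $\{a_n,b_n\}$ becomes discrete in it. So $B\cup\{\infty\}$ has open preimage in the pulled-back sum. But $B\cup\{\infty\}$ is not open in $Q\times_ZX$, because every neighbourhood of $\infty$ contains all but finitely many $a_n$. The pulled-back map is therefore not a quotient map. ∎

The main application in [CHT1], that perfect maps are exponentiable, is unaffected. For a perfect map, each limit of $Uf\,\mathfrak x$ lifts uniquely to a limit of $\mathfrak x$. In Corollary 10, lift each $z_i$ to a limit $y_i$ of $\mathfrak x_i$, and lift $fx$ to a limit $x'$ of $[y_i]_{\mathfrak i}$. By transitivity $\sum_{\mathfrak i}\mathfrak x_i\to x'$, so uniqueness gives $x'=x$. Then $\mathfrak w=[(i,y_i)]_{\mathfrak i}$ is the required ultrafilter.
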